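\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gl}{\mathcal{G}_\ell}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
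\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[equation]{Remark}

\title{Sato--Tate distributions and exceptional Hodge classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much of the Sato--Tate group of an abelian variety can be recovered from its Sato--Tate distribution. We show that the distribution does not detect exceptional Hodge classes: in every dimension $4n+2\geq 6$, there are a stably nondegenerate abelian variety and a degenerate one that have connected Sato--Tate groups and the same distribution. In the opposite direction, we prove that the distribution determines the identity component of the Sato--Tate group up to conjugacy among geometrically simple abelian varieties, among those without factors of type IV, and among those of dimension at most $5$. All of these results are unconditional.
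\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hodge class on an abelian variety $A$ is \emph{exceptional} if it is not a polynomial in divisor classes. One calls $A$ \emph{degenerate} if it carries such a class, and \emph{stably nondegenerate} if none of its powers does. Gallese, Goodson and Lombardo \cite{GGL} explain how exceptional classes enter the Sato--Tate group of $A$, and compute this group for the Jacobians $J_m$ of the curves $y^2=x^m+1$. The statistics of point counts, however, are governed by a measure derived from the group. In this paper we ask whether the group, and with it the exceptional classes, can be recovered from the measure.

\subsubsection*{Sato--Tate distributions}
Let $A$ be an abelian variety of dimension $g$ over a number field. Its Sato--Tate group $\ST(A)$ is a closed subgroup of $\USp(2g)$, defined up to conjugacy (see \S\ref{sec:prelim}). For a closed subgroup $G\subseteq\USp(2g)$, let $\mu_G$ be the law of the characteristic polynomial of a Haar-random element of $G$. The \emph{Sato--Tate distribution} of $A$ is $\mu_A=\mu_{\ST(A)}$. According to the Sato--Tate conjecture, it is the limiting law of the normalised Frobenius polynomials of $A$.

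\subsubsection*{Earlier work}
In dimensions $2$ and $3$ our question is answered by the classifications of \cite{FKRS,FKS}. The $52$ Sato--Tate groups of surfaces have distinct distributions, and among the $410$ groups of threefolds there is one coincidence, between two disconnected groups. In any dimension, $\mu_A$ determines the ranks of the endomorphism ring and of the N\'eron--Severi group \cite{CFS}. Zywina \cite{Zyw} recovers monodromy groups from different data, namely the algebraic properties of individual Frobenius polynomials.

For arbitrary compact groups, this is the \emph{dimension datum problem}. Larsen and Pink \cite{LP} proved that, among connected semisimple groups, $\mu_G$ determines $G$ up to isomorphism, and up to conjugacy if the representation is irreducible. They also showed that conjugacy can fail for reducible representations. An, Yu and Yu \cite{AYY} found non-isomorphic connected groups with the same distribution, and Yu \cite{Yu} classified the coincidences within an irreducible root system. The irreducible case covers only abelian varieties with geometric endomorphism ring $\Z$.

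\subsubsection*{Invisible exceptional classes}
Our first result is that the coincidence of \cite{AYY} occurs between abelian varieties, and that it hides exceptional classes.

\begin{theorem}\label{thm:examples}
For every $n\geq1$ there are abelian varieties $A_n$ and $B_n$ of dimension $4n+2$ over a number field such that $\mu_{A_n}=\mu_{B_n}$ and:
\begin{enumerate}
\item $\ST(A_n)\cong\U(2n+1)$, while $\ST(B_n)\cong\USp(2n)\times\SO(2n+2)$;
\item $A_n$ is stably nondegenerate, while $B_n$ is degenerate;
\item $\End(A_n)\otimes\R\cong M_2(\C)$, while $\End(B_n)\otimes\R\cong M_2(\R)\times\mathbb H$.
\end{enumerate}
\end{theorem}

\subsubsection*{Rigidity}
Our main positive result places no irreducibility condition on the Tate module, and allows any kind of degeneracy.

\begin{theorem}\label{thm:rigid}
Let $A$ and $B$ be abelian varieties of dimension $g$ over number fields, with $\mu_A=\mu_B$. Then $\ST(A)^0$ and $\ST(B)^0$ are conjugate in $\USp(2g)$ in each of the following cases:
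\begin{enumerate}
\item each of $A$ and $B$ is geometrically isogenous to a power of a simple abelian variety;
\item neither $A$ nor $B$ has a geometric simple factor of Albert type IV;
\item $g\leq5$;
\item $A$ has potential complex multiplication, for instance $A=J_m$.
\end{enumerate}
\end{theorem}

Part (2) shows that the semisimple counterexamples of Larsen and Pink have no analogue for abelian varieties. By Theorem \ref{thm:examples}, the bound in (3) is sharp. Since $A_n$ will be the square of a simple variety and $B_n$ will have no factor of type IV, the hypotheses in (1) and (2) are needed for both varieties.

\subsubsection*{The general case}
We attach to $\mu_A$ a root system $\Psi$, which contains the roots of $\ST(B)^0$ whenever $\mu_B=\mu_A$. We call its irreducible components \emph{blocks}. Theorem \ref{thm:blocks} says that $\mu_A$ determines the roots of $\ST(A)^0$ in the blocks up to two operations: the exchange
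\[
\mathfrak u(2k+1)\ \longleftrightarrow\ \mathfrak{usp}(2k)\oplus\mathfrak{so}(2k+2),
\]
and a permutation of the blocks. Section \ref{sec:complements} shows that the second operation really occurs. When $\ST(A)^0$ has the shape that it has for a stably nondegenerate variety, only the first one does (Corollary \ref{cor:nondeg}).

The method of symmetrising the Weyl density and encoding it by determinants is due to Larsen and Pink, and was extended in \cite{AYY,Yu}. Theorem \ref{thm:blocks} is the counterpart of Yu's classification in our setting; we give a direct proof. The additional input for Theorem \ref{thm:rigid} is the presence of cocharacters with only two weights. As in Serre's work \cite{Ser79}, these force $\Psi$ to be reduced and classical. We then show that the determinants which can occur in a given block are linearly independent.

\begin{remark*}
We prove nothing about the Sato--Tate conjecture itself. For general products with factors of type IV, we also do not list the permutations of blocks that preserve the distribution. A proof of the Mumford--Tate conjecture has recently been announced \cite{OAI}. We do not use it, but with it the conclusion of Theorem \ref{thm:rigid} becomes a statement about Hodge groups: $A^r$ and $B^r$ then have exceptional classes in the same degrees, for every $r$.
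\end{remark*}

\section{From the distribution to a root system}

\subsection{Preliminaries}\label{sec:prelim}
Let $A$ be an abelian variety over a number field $K$. Fix a prime $\ell$, an embedding $\Q_\ell\hookrightarrow\C$ and a polarisation, and put $V=V_\ell A\otimes\C$. Let $\Gl\subseteq\GL(V)$ be the Zariski closure of the image of Galois. By definition, $\ST(A)$ is a maximal compact subgroup of $\Gl\cap\Sp(V)$. It becomes connected over a finite extension of $K$; see \cite[\S8.3]{Ser12} and \cite[\S2.1]{GGL}. We use three known facts.
\begin{itemize}
\item $\Gl^0$ is reductive, with commutant $\End(A_{\overline K})\otimes\C$ \cite{Fal}.
\item $\Gl^0$ contains the homotheties \cite{Bog}.
\item $\Gl^0$ is generated by the images of cocharacters whose weights on $V$ are $0$ and $1$, each with multiplicity $g$ \cite[Theorem 3.18]{Pin}.
\end{itemize}

\begin{lemma}\label{lem:albert}
If $A_{\overline K}$ has no factor of type IV, then $\ST(A)^0$ is semisimple. If $A_{\overline K}$ is isogenous to a power of a simple variety, then all irreducible constituents of $V$ under $\ST(A)^0$ have the same dimension.
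\end{lemma}

\begin{proof}
Let $Z$ be the centre of $\End(A_{\overline K})\otimes\Q$. The centre of $\ST(A)^0$ lies in $Z\otimes\C$. In the first case the Rosati involution is trivial on $Z$, so a symplectic element of $Z\otimes\C$ has square $1$. There are finitely many such elements.

In the second case $Z$ is a field and $V$ is free over $Z\otimes\C$. The eigenspaces of $Z$ therefore have equal dimensions. They are the isotypic components of $V$, and each has multiplicity $[\End(A_{\overline K})\otimes\Q:Z]^{1/2}$.
\end{proof}

Let $H\subseteq\USp(2g)$ be closed and connected, with maximal torus $T$. Put $E=X^*(T)\otimes\R$. Let $\Phi\subset E$ be the set of roots, $W_\Phi$ the Weyl group, and $X\subset E$ the multiset of weights of $V=\C^{2g}$. Then $X=-X$, and $X$ generates $X^*(T)$. Define
\[
\Gamma=\{\gamma\in\GL(E):\gamma X=X\},\qquad
\M=\{h\in E^*:h(x)=\pm\tfrac12\text{ for all }x\in X\}.
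\]
The group $\Gamma$ is finite and contains $W_\Phi$. We fix a $\Gamma$-invariant inner product on $E$, and use it to define the reflection $s_\alpha$ and the coroot $\alpha^\vee$ of any nonzero $\alpha\in E$.

\begin{definition}
The group $H$ is \emph{admissible} if $\M$ spans $E^*$.
\end{definition}

\begin{lemma}
The group $H=\ST(A)^0$ is admissible.
\end{lemma}

\begin{proof}
Differentiate Pink's cocharacters and subtract the scalar $\frac12$. This gives generators of $\operatorname{Lie}(H)_\C$ which are semisimple with eigenvalues $\pm\frac12$. Each is conjugate to an element of $\M$. Hence the span $L$ of $\M$ projects onto the central part of $E^*$.

For the same reason, every simple factor has a root $\alpha$ with $h(\alpha)\neq0$ for some $h\in\M$. As $\M$ is $W_\Phi$-stable, $L$ contains $h-s_\alpha h=h(\alpha)\alpha^\vee$, and then all coroots of that factor. So $L=E^*$.
\end{proof}

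\subsection{The symmetrised Weyl density}
The Weyl density of $H$ is the function
\[
D_\Phi=|W_\Phi|^{-1}\prod_{\alpha\in\Phi}(1-e^\alpha)
\]
on $T$. It is real analytic, positive on a dense open set, and has integral $1$. The next lemma is the usual starting point of the subject; compare \cite{LP,AYY}.

\begin{lemma}\label{lem:density}
Let $G,G'\subseteq\USp(2g)$ be closed subgroups with $\mu_G=\mu_{G'}$, and let $H,H'$ be their identity components. Then $[G:H]=[G':H']$. Moreover, the pairs $(E,X)$ of $H$ and $H'$ can be identified in such a way that their root systems $\Phi,\Phi'$ satisfy
\begin{equation}\label{eq:density}
\sum_{\gamma\in\Gamma}\gamma D_\Phi=\sum_{\gamma\in\Gamma}\gamma D_{\Phi'}.
\end{equation}
If $\Phi=\gamma\Phi'$ for some $\gamma\in\Gamma$, then $H$ and $H'$ are conjugate in $\USp(2g)$.
\end{lemma}

\begin{proof}
Order the weights, so as to embed $T$ and $T'$ in $\U(1)^{2g}$. Lift $\mu_G$ to an $S_{2g}$-invariant measure on $\U(1)^{2g}$. The compact set $G\smallsetminus H$ contributes nothing near the identity. By the Weyl integration formula, the lifted measure near the identity is therefore
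\[
\frac1{[G:H]\,(2g)!}\sum_{\sigma\in S_{2g}}\sigma_*(D_\Phi\,dt).
\]
Comparing supports gives $T'=\sigma T$ for some $\sigma$. After reordering we may assume $T'=T$, which identifies the pairs $(E,X)$.

A torus $\sigma T\neq T$ meets $T$ in a set of measure zero. The permutations stabilising $T$ induce on it exactly the group $\Gamma$. Restricting to $T$, we find that $[G:H]^{-1}\sum_\gamma\gamma D_\Phi$ and $[G':H']^{-1}\sum_\gamma\gamma D_{\Phi'}$ agree near the identity, and hence everywhere. Integration gives $[G:H]=[G':H']$, and \eqref{eq:density} follows.

If $\Phi=\gamma\Phi'$, then $\gamma$ is an isomorphism of root data. It comes from an isomorphism $H\cong H'$ that matches the characters of $V$. Two homomorphisms from a compact group to $\USp(2g)$ with the same character are conjugate.
\end{proof}

\subsection{Blocks}
From now on $H$ is admissible. The set
\[
\Psi=\{\alpha\in E\smallsetminus\{0\}:\ s_\alpha\in\Gamma\text{ and }\langle x,\alpha^\vee\rangle\in\{0,\pm1\}\text{ for all }x\in X\}
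\]
depends only on $(E,X)$, and is stable under $\Gamma$.

\begin{proposition}\label{prop:classical}
The set $\Psi$ is a reduced root system containing $\Phi$. All of its irreducible components are classical.
\end{proposition}

\begin{proof}
For $\alpha\in\Psi$ there is $x\in X$ with $\langle x,\alpha^\vee\rangle=1$. So $\alpha$ is determined up to sign by $s_\alpha$, and $\alpha=x-s_\alpha x$ is a difference of two weights. It follows that $\Psi$ is finite and reduced, and that $\langle\alpha,\beta^\vee\rangle\in\Z$ for $\alpha,\beta\in\Psi$.

Let $\alpha\in\Phi$, and choose $h\in\M$ with $h(\alpha)\neq0$. Since $h$ takes only two values on $X$, an $\alpha$-string of weights has at most two elements. Thus $\alpha\in\Psi$.

Let $\Psi_i$ be a component, $W_i$ its Weyl group, and $x\mapsto x_i$ the orthogonal projection onto its span $E_i$. There is $x\in X$ with $x_i\ne0$, and $x_i$ is a minuscule weight. There is also $h\in\M$ that is nonzero on $E_i$. Its restriction is a minuscule coweight, because roots are differences of weights. Since $W_ix\subseteq X$, this coweight takes at most two values on $W_ix_i$.

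Now $G_2$, $F_4$ and $E_8$ have no minuscule weights. For $E_6$ and $E_7$, a minuscule coweight takes three and four values on a minuscule orbit: $27=1+16+10$ and $56=1+27+27+1$.
\end{proof}

The components $\Psi_i$ are the \emph{blocks}, and we keep the notation $W_i$, $E_i$, $x_i$. We write each block in its standard coordinates $e_1,\dots,e_n$, as one of
\[
A_{n-1}\ (n\geq2),\qquad B_n\ (n\geq3),\qquad C_n\ (n\geq2),\qquad D_n\ (n\geq4).
\]
The nonzero projections $x_i$ are the vectors $(\pm\frac12,\dots,\pm\frac12)$ in type $B$, and the vectors $\pm e_r$ in type $C$.

\begin{lemma}\label{lem:coordinates}
The coordinates can be chosen so that the following hold.
\begin{enumerate}
\item In a block of type $D_n$, the projections $x_i$ include a half-spin orbit. If $n=4$, they include both.
\item Every $\gamma\in\Gamma$ maps each block to a block by a signed permutation of coordinates.
\end{enumerate}
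\end{lemma}

\begin{proof}
Suppose that all nonzero $x_i$ in a block of type $D_n$ are of the form $\pm e_r$. Since $W_i$ permutes these vectors transitively, the reflection in $e_1$ preserves $X$. Then $2e_1\in\Psi$, which is impossible.

For $n=4$ this argument applies to each of the three minuscule orbits, so at least two of them occur. A minuscule coweight takes three values on one of the orbits, so exactly two occur. We choose coordinates in which these are the half-spin orbits. This proves (1).

Outside type $D_4$, every isomorphism of blocks is a signed permutation. In type $D_4$, this holds for the isomorphisms that respect the orbit $\{\pm e_r\}$. Elements of $\Gamma$ respect it, as it is the missing orbit.
\end{proof}

\section{The polynomial of a block}

\subsection{Types}
The set $\Phi_i=\Phi\cap\Psi_i$ is stable under its own reflections. Partition the coordinates of $\Psi_i$ by linking $r$ and $s$ whenever $\Phi_i$ contains one of $e_r\pm e_s$. After changes of sign, the roots supported on a class of $k$ coordinates form one of the \emph{pieces}
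\[
\pa_k=\{e_r-e_s\},\quad \pd_k=\{\pm e_r\pm e_s\},\quad
\pb_k=\pd_k\cup\{\pm e_r\},\quad \pc_k=\pd_k\cup\{\pm2e_r\},
\]
where $r\ne s$. We identify $\pa_1=\pd_1=\varnothing$. The \emph{type} of $\Phi_i$ is its multiset of pieces. Pieces $\pb_k$ occur only in $B$-blocks, pieces $\pc_k$ only in $C$-blocks, and $A$-blocks have only pieces $\pa_k$.

Outside $D$-blocks, two subsystems of the same type are conjugate under $W_i$. The same is true in a $D$-block if there is a piece $\pd_k$ with $k\geq1$, because a single change of sign then preserves the subsystem.

Let $R=\Q[y_0,y_1,\dots]$. With indices $1\leq r,s\leq k$, put
\begin{gather*}
a_k=\det(y_{|r-s|}),\qquad b_k=\det(y_{|r-s|}-y_{r+s-1}),\qquad b_k'=\det(y_{|r-s|}+y_{r+s-1}),\\
c_k=\det(y_{|r-s|}-y_{r+s}),\qquad d_k=\tfrac12\det(y_{|r-s|}+y_{r+s-2}).
\end{gather*}
The \emph{polynomial} of a type is the product of the $a_k,b_k,c_k,d_k$ corresponding to its pieces. It takes the value $1$ at $(1,0,0,\dots)$. We write $P_i$ for the polynomial of $\Phi_i$.

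Define a linear map $\theta\colon\Q[\Z^n]\to R$ by $\theta(e^\lambda)=\prod_r y_{|\lambda_r|}$. It is invariant under signed permutations, and injective on their invariants.

\begin{lemma}\label{lem:theta}
We have $\theta(D_{\Phi_i})=P_i$.
\end{lemma}

\begin{proof}
It suffices to treat one piece. By the Weyl denominator formula and the invariance of $\theta$, its density is sent to $\sum_w\operatorname{sgn}(w)\,\theta(e^{\rho-w\rho})$. For $\pa_k,\pb_k,\pc_k,\pd_k$ respectively, we can take
\[
\rho_r=r-\tfrac{k+1}2,\qquad r-\tfrac12,\qquad r,\qquad r-1.
\]
The sum is then the expansion of the stated determinant. For $\pd_k$, the sum over even changes of sign is half of the sum over all changes of sign, since $\rho_1=0$.
\end{proof}

Apply $\theta$ to \eqref{eq:density} in every block, with a separate set of variables $y^{(i)}$ for each. Let $P_i'$ be the polynomial of $\Phi_i'$. By Lemma \ref{lem:coordinates}(2), we obtain
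\begin{equation}\label{eq:main}
\sum_{\gamma\in\Gamma}\prod_iP_i\bigl(y^{(\gamma i)}\bigr)=\sum_{\gamma\in\Gamma}\prod_iP'_i\bigl(y^{(\gamma i)}\bigr).
\end{equation}

\subsection{Relations among the determinants}
Parts (1) and (2) of the next lemma are known from \cite{AYY,Yu}.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item For $k\geq1$ we have $a_{2k}=b_kb_k'$ and $a_{2k+1}=c_kd_{k+1}$.
\item The polynomials $b_k,b_k',c_k,d_k$, for $k\geq1$, are multiplicatively independent.
\item Each of the families $\{a_k\}_{k\geq1}$, $\{b_k,d_k\}_{k\geq1}$ and $\{c_k,d_k\}_{k\geq1}$ is algebraically independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Index the matrix $(y_{|r-s|})$ by $\pm\frac12,\dots,\pm(k-\frac12)$, or by $0,\pm1,\dots,\pm k$. It commutes with $r\mapsto-r$. Its determinants on the odd and even vectors are $b_k,b_k'$ in the first case, and $c_k,d_{k+1}$ in the second.

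For the other parts, note that $d_1=y_0$. The polynomials $b_k,b_k'$ involve only $y_0,\dots,y_{2k-1}$, and $c_k,d_{k+1}$ involve only $y_0,\dots,y_{2k}$. Each has degree one in its last variable. Set $y_0=1$, $y_{2k-1}=s$, $y_{2k}=t$, and all other variables to $0$. Then
\begin{equation}\label{eq:special}
b_k=1-s,\quad b_k'=1+s,\quad
(c_k,d_{k+1})=\begin{cases}(1-t,\ 1+t-2s^2)&\text{if }k=1,\\(1-t-s^2,\ 1+t-s^2)&\text{if }k\geq2.\end{cases}
\end{equation}

(2) For $j\geq1$, exactly two of the polynomials have last variable $y_j$. By \eqref{eq:special}, they are not proportional over $\Q(y_0,\dots,y_{j-1})$. In a multiplicative relation whose last variable is $y_j$, both must therefore have exponent zero. The claim follows by descending induction.

(3) The polynomial $a_k$ involves only $y_0,\dots,y_{k-1}$, and it does involve $y_{k-1}$, since for $k\geq2$ it specialises to $1-y_{k-1}^2$. Likewise, each term of $d_1,b_1,d_2,b_2,\dots$ introduces a new variable. Finally, the Jacobian matrix of $d_1,(c_1,d_2),(c_2,d_3),\dots$ is block triangular. Its diagonal blocks $\partial(c_k,d_{k+1})/\partial(y_{2k-1},y_{2k})$ have nonzero determinant by \eqref{eq:special}.
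\end{proof}

An \emph{exchange} replaces a piece $\pa_{2k+1}$, with $k\geq1$, by the two pieces $\pc_k,\pd_{k+1}$, or conversely. This is possible only in a block $C_n$ with $n\geq3$.

\begin{corollary}\label{cor:exchange}
Two types have the same polynomial if and only if they differ by exchanges.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:det}(1) and (2), knowing the polynomial is the same as knowing the numbers $\#\pa_1$, $\#\pa_{2k}$, $\#\pb_k$, $\#\pa_{2k+1}+\#\pc_k$ and $\#\pa_{2k+1}+\#\pd_{k+1}$ for all $k\geq1$.
\end{proof}

We need one more independence statement. A type in a block $C_n$ is \emph{uniform} if all orbits of its Weyl group on $\{\pm e_r\}$ have the same size. These orbits have size $k$ for $\pa_k$, size $2k$ for $\pc_k$, and size $2k$ for $\pd_k$ with $k\geq2$. So the polynomial of a uniform type has one of the forms
\begin{equation}\label{eq:uniform}
a_{2k+1}^{\,q}\quad(k\geq0),\qquad\qquad a_{2k}^{\,u}c_k^{\,v}d_k^{\,w}\quad(k\geq1,\text{ with }w=0\text{ if }k=1).
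\end{equation}

\begin{lemma}\label{lem:uniform}
The polynomials of the distinct uniform types in $C_n$ are linearly independent.
\end{lemma}

\begin{proof}
Give $y_j$ the weight $j^2$. In the sum in the proof of Lemma \ref{lem:theta}, the term indexed by an element $\sigma$ of the Weyl group has weight $|\rho-\sigma\rho|^2$. This is maximal only for the longest element. Hence the part of highest weight is, up to sign, a single monomial:
\begin{align*}
a_{2k}&:\ (y_1y_3\cdots y_{2k-1})^2,& a_{2k+1}&:\ y_0(y_2y_4\cdots y_{2k})^2,\\
c_k&:\ y_2y_4\cdots y_{2k},& d_k&:\ y_0y_2\cdots y_{2k-2}.
\end{align*}
It suffices to show that a uniform type is determined by its leading monomial $\prod y_j^{m_j}$.

For the first form in \eqref{eq:uniform}, we have $q=m_0$ and $n=q(2k+1)$. For the second, we have $u=m_1/2$, $w=m_0$, $v=m_2-m_0$ and $n=k(2u+v+w)$. So within each form the type is determined.

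Suppose that types of the two forms share a leading monomial. Then $u=0$ and $w=q>0$. This gives $m_2=v+w>0$, so the first form has $m_2=2q$, and $v=q$. The last nonzero exponent is then $2q$ for the first form and $v=q$ for the second, a contradiction.
\end{proof}

\section{Recovering the Sato--Tate group}

In this section $A$ and $B$ are abelian varieties with $\mu_A=\mu_B$. We put $H=\ST(A)^0$ and $H'=\ST(B)^0$, and make the identifications of Lemma \ref{lem:density}.

\subsection{Arbitrary abelian varieties}

\begin{theorem}\label{thm:blocks}
There is a permutation $\pi$ of the blocks, preserving every $\Gamma$-orbit, such that for each $i$ the types of $\Phi_i$ and $\Phi'_{\pi(i)}$ differ by exchanges. In particular, $\ST(A)$ and $\ST(B)$ have the same rank, dimension and number of components.
\end{theorem}

\begin{proof}
Fix a $\Gamma$-orbit $O$ of blocks. In \eqref{eq:main}, specialise $y^{(i)}$ to $(1,0,0,\dots)$ for all $i\notin O$. The result is an identity in $R^{\otimes O}$. Its image in the symmetric algebra of the vector space $R$ says that the product of the degree-one elements $P_i$, for $i\in O$, equals the product of the $P_i'$.

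By unique factorisation, the two families agree up to order and scalars. The scalars are $1$, by evaluation at $(1,0,0,\dots)$. Corollary \ref{cor:exchange} now gives the first assertion.

An exchange preserves the number of roots, since $2k(2k+1)=2k^2+2k(k+1)$. Together with Lemma \ref{lem:density}, this gives the second assertion.
\end{proof}

\begin{corollary}\label{cor:nondeg}
Suppose that $H$ is a product of groups $\U(k)$ and $\USp(2k)$, and that $V$ is a direct sum of their standard representations and the duals of these. Then, up to conjugacy, $H'$ is obtained from $H$ by replacing some factors $\U(2k+1)$ of even multiplicity, with $k\geq1$, by $\USp(2k)\times\SO(2k+2)$.
\end{corollary}

The hypothesis holds if $A$ is stably nondegenerate and satisfies the Mumford--Tate conjecture \cite{Haz,Mur}.

\begin{proof}
The weights are the vectors of a basis of $E$ and their negatives. Group the basis vectors by multiplicity. Each class spans a block of type $C_n$, or $A_1$ if it has one element. As $\Gamma$ preserves multiplicities, it fixes every block, so $\pi$ is the identity. An exchange creates an irreducible orthogonal constituent, whose multiplicity in the symplectic representation $V$ must be even.
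\end{proof}

\subsection{A criterion for conjugacy}

\begin{proposition}\label{prop:criterion}
Assume the following.
\begin{enumerate}
\item For each $\Gamma$-orbit $O$ of blocks, the distinct types among the $\Phi_i$ and $\Phi_i'$ with $i\in O$ have linearly independent polynomials.
\item In every $D$-block, $\Phi_i$ has a piece $\pd_k$ with $k\geq1$.
\end{enumerate}
Then $H$ and $H'$ are conjugate in $\USp(2g)$.
\end{proposition}

\begin{proof}
Consider all ways of assigning to each block one of the types that occur in its orbit. By (1), the corresponding products of polynomials in the variables $y^{(i)}$ are linearly independent. Both sides of \eqref{eq:main} are sums of such products with positive coefficients. The term on the left with $\gamma=1$ must therefore occur on the right.

So, for some $\gamma\in\Gamma$, the systems $\Phi$ and $\gamma\Phi'$ have the same type in every block. By (2), they are conjugate under $\prod_iW_i\subseteq\Gamma$. Now apply Lemma \ref{lem:density}.
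\end{proof}

Condition (1) always holds for orbits of $A$-blocks, because the $a_k$ are algebraically independent. For simple varieties, the other blocks are controlled by the next lemma.

\begin{lemma}\label{lem:equal}
Suppose that all irreducible constituents of $V$ under $H$ have the same dimension. Then $\Phi_i$ is uniform in every $C$-block, and has no piece $\pa_k$ with $k\geq2$ in any $B$-block or $D$-block.
\end{lemma}

\begin{proof}
As $\Phi\subseteq\Psi$, the constituents are minuscule. Their dimensions are thus the sizes $\prod_j|W_{\Phi_j}x_j|$ of the $W_\Phi$-orbits in $X$. Moving $x$ by $W_i$ changes only the $i$-th factor. Hence, for every $x\in X$, all $W_{\Phi_i}$-orbits in $W_ix_i$ have the same size. This is the assertion for $C$-blocks.

For a vector $(\pm\frac12,\dots,\pm\frac12)$, the size of the orbit is a product over the pieces. A piece $\pa_k$ on which the vector has $j$ negative entries contributes $\binom kj$. The contribution of a piece $\pb_k$ or $\pd_k$ does not depend on the vector.

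Suppose that there is a piece $\pa_k$ with $k\geq2$. In a $B$-block, comparing $j=0$ with $j=1$ gives a contradiction. In a block $D_n$ we must stay within one of the half-spin orbits given by Lemma \ref{lem:coordinates}(1), so we change two signs at a time. There are four cases.
\begin{itemize}
\item Some piece $\pa_k$ has $3\leq k<n$. Compare $j=0$ with $j=2$. The parity can be adjusted outside the piece.
\item The only piece is $\pa_n$. According to the parity, compare $\binom n0$ with $\binom n2$, or $\binom n1$ with $\binom n3$. The latter two are equal only for $n=4$, when both parities are available.
\item There are pieces $\pa_2$ and $\pd_l$, with $l\geq1$. Changing one sign in each alters the size by a factor of $2$.
\item All pieces are $\pa_2$. There is a vector that is positive on the first two pieces: for $n>4$ adjust the parity elsewhere, and for $n=4$ both parities are available. Changing one sign in each of these two pieces multiplies the size by $4$.
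\end{itemize}
Each case gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
In the first three cases we check the conditions of Proposition \ref{prop:criterion}.

(1) By Lemma \ref{lem:albert}, Lemma \ref{lem:equal} applies to $H$ and $H'$. In $B$-blocks and $D$-blocks all pieces are $\pb_k$ or $\pd_k$. The polynomials of distinct types are then independent by Lemma \ref{lem:det}(3), and condition (2) holds. In $C$-blocks we use Lemma \ref{lem:uniform}.

(2) By Lemma \ref{lem:albert}, both groups are semisimple, so $\Phi_i$ and $\Phi'_i$ span $E_i$. Hence there is no piece $\pa_k$ outside the $A$-blocks. The polynomials are monomials in the $b_k,d_k$ for $B$-blocks and $D$-blocks, and in the $c_k,d_k$ for $C$-blocks. Lemma \ref{lem:det}(3) gives condition (1), and condition (2) is clear.

(3) There are at most $10$ weights, counted with multiplicity. A $D$-block requires at least $16$ by Lemma \ref{lem:coordinates}(1), so there is none.

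Consider a block $C_n$ with $n\geq3$. The weights with $x_i\neq0$ form $W_i$-orbits of size $2n\geq6$. So they form one orbit, with multiplicity one. Since $X=-X$, this orbit is $\{\pm e_r\}$. A piece $\pd_k$ with $k\geq2$ would then give an irreducible orthogonal constituent of multiplicity one in $V$, which is impossible. By Corollary \ref{cor:exchange}, the distinct types that occur have distinct polynomials.

Finally, $\dim E\leq5$, so an orbit of $B$-blocks or $C$-blocks has at most two members. By Theorem \ref{thm:blocks}, at most two polynomials occur in it. Two distinct polynomials with value $1$ at the same point are linearly independent.

(4) Here $H$ is a torus. By Theorem \ref{thm:blocks} so is $H'$. Thus $\Phi=\Phi'=\varnothing$, and Lemma \ref{lem:density} applies. \qed

\section{Abelian varieties with the same distribution}

\subsection{Realising a group}
We recall a standard construction; see \cite{Mum,Del}.

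\begin{lemma}\label{lem:realise}
Let $G$ be a connected reductive group over $\Q$, acting with finite kernel on a $\Q$-vector space $V_\Q$. Let $h\colon\U(1)\to G_\R$ be a homomorphism such that:
\begin{enumerate}
\item $h(z)$ has only the eigenvalues $z$ and $z^{-1}$ on $V_\Q\otimes\C$;
\item conjugation by $h(i)$ is a Cartan involution of $G_\R$;
\item no proper normal $\Q$-subgroup of $G$ contains the image of $h$.
\end{enumerate}
Then there is an abelian variety over a number field, with first homology $V_\Q$, whose Hodge group is the image of $G$ and whose Sato--Tate group is a maximal compact subgroup of the image of $G(\C)$.
\end{lemma}

\begin{proof}
By (1) and (2), every $G(\R)^0$-conjugate of $h$ defines a polarisable Hodge structure of weight $-1$, and so a complex abelian variety up to isogeny. The smallest $\Q$-subgroup containing all of these conjugates is normal, so it equals $G$. Since there are only countably many $\Q$-subgroups, a very general conjugate has the image of $G$ as its Hodge group.

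By \cite[Theorem 1.7]{Noo}, the Mumford--Tate group of a complex abelian variety, together with its representation, is also that of an abelian variety over a number field for which the Mumford--Tate conjecture holds. Enlarge the field so that the Sato--Tate group is connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}
Let $G$ be the unitary group of a Hermitian space of signature $(2n,1)$ over an imaginary quadratic field, and let $h(z)=\operatorname{diag}(z,\dots,z,z^{-1})$. As $h$ is not central and $\det h(z)=z^{2n-1}$ is not trivial, Lemma \ref{lem:realise} applies. It gives a geometrically simple variety $P$ of dimension $2n+1$, and we put $A_n=P^2$. Then $\ST(A_n)=\U(2n+1)$ acts on $(N\oplus N^\vee)^{\oplus2}$, where $N$ is the standard representation.

Let $\mathcal D$ be the algebra of rational Hamilton quaternions. Let $G'$ be the special unitary group of the skew-Hermitian form $\operatorname{diag}(\mathbf i,\dots,\mathbf i,\mathbf i+\mathbf j)$ on $\mathcal D^{n+1}$. Then $G'_\R=\SO^*(2n+2)$, and $\mathcal D^{n+1}\otimes\C$ is twice the standard representation of $\SO_{2n+2}$. The group $G'$ is almost $\Q$-simple. For $n\geq2$ this is clear, and for $n=1$ it holds because the discriminant $2$ is not a square.

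Apply Lemma \ref{lem:realise} to $\Sp_{2n}\times G'$ acting on $(\Q^{2n})^{\oplus2}\oplus\mathcal D^{n+1}$. In each factor, take for $h$ the centre of the maximal compact subgroup, which is $\U(n)$ or $\U(n+1)$. The resulting variety $B_n$ is isogenous to $S^2\times Q$, with $S$ of dimension $n$ and type I, and $Q$ of dimension $2n+2$ and type III. Its Sato--Tate group acts on $(N_1\oplus N_2)^{\oplus2}$, where $N_1$ and $N_2$ are the standard representations of $\USp(2n)$ and $\SO(2n+2)$. This proves (1), and (3) follows by taking commutants.

Both $N\oplus N^\vee$ and $N_1\oplus N_2$ have weights $\pm e_1,\dots,\pm e_{2n+1}$. The root systems have types $\pa_{2n+1}$ and $\pc_n\pd_{n+1}$. By Lemmas \ref{lem:theta} and \ref{lem:det}(1), the two Weyl densities have the same average over signed permutations. The characteristic polynomial is invariant under signed permutations, so $\mu_{A_n}=\mu_{B_n}$.

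It remains to prove (2). The Hodge classes on a power of an abelian variety are the invariants of the Hodge group in an exterior algebra, and divisor classes are those of degree two. For $A_n$, the invariants are generated in degree two by the first fundamental theorem for $\GL(N)$. For $B_n$, all invariants of degree two are fixed by the full orthogonal group of $N_2$, because $N_2$ is irreducible under $\SO(N_2)$. The line $\bigwedge^{2n+2}N_2$ is fixed by $\SO(N_2)$, but the orthogonal group acts on it by the determinant. Hence $B_n$ is degenerate. \qed

\begin{remark}
Use a different imaginary quadratic field for each $n\leq r$. For every choice of one of the two groups for each $n$, Lemma \ref{lem:realise} applies to the product. This gives $2^r$ abelian varieties of dimension $2r(r+2)$ with the same distribution. Their Sato--Tate groups are connected, and are distinguished by their simple factors $\SU(2n+1)$.
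\end{remark}

\subsection{A complete example: \texorpdfstring{$g=6$}{g=6}}
For $n=1$, the variety $A_1$ is the square of a threefold with imaginary quadratic multiplication. The variety $B_1$ is isogenous to $S^2\times Q$, where $S$ is an elliptic curve and $Q$ is a fourfold with definite quaternionic multiplication.

We count Hodge classes by codimension. The generating polynomials for $S^2$ and $Q$ are $1+3t+t^2$ and $1+t+6t^2+t^3+t^4$. On $Q$, divisors account for only one class in each codimension. For $A_1$, skew Howe duality gives $\sum(p-q+1)^2t^{p+q}$, summed over $3\geq p\geq q\geq0$. The dimensions are as follows.
\[
\begin{array}{l|ccccccc}
\text{codimension}&0&1&2&3&4&5&6\\\hline
\text{Hodge classes on $A_1$ or on $B_1$}&1&4&10&20&10&4&1\\
\text{generated by divisors on $A_1$}&1&4&10&20&10&4&1\\
\text{generated by divisors on $B_1$}&1&4&5&5&5&4&1
\end{array}
\]

We can also check the first moments directly. Half of the trace is $\operatorname{tr}u+\overline{\operatorname{tr}u}$, with $u\in\U(3)$, for $A_1$. For $B_1$ it is $t_1+t_2t_3$, where the $t_j$ are traces of independent elements of $\SU(2)$. In both cases the moments of order $2,4,6,8$ are $2,12,120,1610$.

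\section{Complements}\label{sec:complements}

We finish with two examples that mark the limits of Theorems \ref{thm:rigid} and \ref{thm:blocks}.

\subsection{Permuting the blocks}
The following construction adapts the idea of the counterexamples in \cite{LP}, which is to turn a linear relation between distributions into an equality. We use the relation
\begin{equation}\label{eq:linear}
d_2+c_1a_1=2(y_0^2-y_1^2)=2a_2.
\end{equation}

\begin{proposition}
There are abelian varieties $A$ and $B$ over a number field with $\mu_A=\mu_B$ whose Sato--Tate groups are connected, have Lie algebra $\mathfrak{su}(2)^{21}\oplus\mathfrak u(1)^6$, and are not conjugate.
\end{proposition}

No exchange is involved here, since neither group has a factor $\SU(2k+1)$.

\begin{proof}
Let $F$ be a totally real cubic field, with real places $1,2,3$. For a nonempty set $I$ of places, we define two $4$-dimensional $F$-vector spaces, each with a group and a homomorphism $h$.
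\begin{itemize}
\item $S_I$ is a quaternion algebra whose split real places are those in $I$. Its norm-one group acts by left multiplication.
\item $U_I$ is $L^2$, where $L/F$ is a CM extension. The norm-one torus of $L$ acts by scalars.
\end{itemize}
In both cases, $h$ is the standard embedding of $\U(1)$ at the places in $I$, and is trivial at the others. With tensor products over $F$, put
\[
M_1=S_{\{1\}}\otimes S_{\{2\}},\qquad M_2=(S_{\{1,2\}}\oplus U_{\{1,2\}})^{\oplus2},\qquad M_3=S_{\{1\}}\otimes U_{\{2\}},
\]
and $N_j=S_{\{3\}}$ for $j\in\Z/3\Z$. Each of these nine occurrences of $S_I$ or $U_I$ carries its own copy of the group. Let $G$ be the restriction of scalars to $\Q$ of the product of the nine groups. Define
\[
V_A=\bigoplus_{j\in\Z/3\Z}M_j\otimes(N_j\oplus N_{j+1}^{\oplus2}),
\]
and define $V_B$ by interchanging $M_1$ and $M_2$.

In each summand and at each place, $h$ is nontrivial on exactly one tensor factor. Conditions (1) and (2) of Lemma \ref{lem:realise} follow. By weak approximation, we can choose the two CM fields so that the Galois group of their joint normal closure contains all $2^6$ changes of sign. The Galois conjugates of $h$ then generate the toric part of $G$. As $h$ is also nontrivial on every $\Q$-simple factor, condition (3) holds. Let $A$ and $B$ be the resulting varieties.

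Over $\C$, each representation is a sum of three identical parts, one for each place, acted on by independent groups. It suffices to compare the distributions of one part. There, $N_j$ is twice the standard representation of $\SU(2)$. Each $M_j$ is four times a $4$-dimensional representation, whose image is $\SO(4)$, $\SU(2)\times\U(1)$ or $\U(2)$ for $j=1,2,3$. These have types $\pd_2$, $\pc_1\pa_1$ and $\pa_2$ in $C_2$. By \eqref{eq:linear}, their distributions satisfy $\nu_1+\nu_2=2\nu_3$.

The distribution of one part of $V_A$ is a trilinear function $\Lambda(\nu_1,\nu_2,\nu_3)$ of these measures. It is invariant under cyclic permutations, because the $N_j$ are independent and identically distributed. Therefore
\begin{align*}
2\Lambda(\nu_1,\nu_2,\nu_3)&=\Lambda(\nu_1,\nu_2,\nu_1)+\Lambda(\nu_1,\nu_2,\nu_2)\\
&=\Lambda(\nu_2,\nu_1,\nu_1)+\Lambda(\nu_2,\nu_1,\nu_2)=2\Lambda(\nu_2,\nu_1,\nu_3),
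\end{align*}
and $\mu_A=\mu_B$.

Finally, constituents of dimension $8$ come only from $M_1$, and those of dimension $2$ only from $M_2$. In both representations, the only simple factors that act nontrivially on constituents of both dimensions are those attached to $N_2$. The $8$-dimensional constituent on which such a factor acts has multiplicity $16$ in $V_A$ and $8$ in $V_B$. So the groups are not conjugate.
\end{proof}

\subsection{The group of components}
Theorem \ref{thm:rigid} does not extend from $\ST(A)^0$ to $\ST(A)$. Let $S/K$ be an elliptic curve without complex multiplication, and let $L/K$ be a Galois extension whose group $\Delta$ has odd order. The Weil restriction of $S_L$ to $K$ has Sato--Tate group $\SU(2)\times\Delta$, acting on $\C^2\otimes\C[\Delta]$. Take for $\Delta$ the two groups of order $27$ and exponent $3$. In their regular representations, every nontrivial element has characteristic polynomial $(t^3-1)^9$. The two distributions thus agree, although only one of the component groups is abelian.

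\end{document}
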